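\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{subsection}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Xh}{\widehat{X}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Sh}{\widehat{S}}
\newcommand{\Sb}{\overline{\Sigma}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cMh}{\widehat{\mathcal{M}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cSh}{\widehat{\mathcal{S}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
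\newcommand{\parmu}{\mathrm{par}\mu}
\newcommand{\DF}{\mathrm{DF}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title[Parabolic stability and K-stability]{Parabolic stability and K-stability:\\
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32Q26; Secondary 53C55, 14J26, 14H60}

\begin{document}

\begin{abstract}
A theorem of Rollin compares the stability of a parabolic ruled surface with
K-stability and with the existence of constant scalar curvature K\"ahler metrics
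on an associated iterated blowup. We replace its central computation by one
quadratic relation between divisors. We also show that one implication is false as
it was stated, and we prove that implication for the K\"ahler classes which the
original argument considers.
\end{abstract}

\maketitle

\section{Introduction}

The Yau--Tian--Donaldson conjecture relates constant scalar curvature K\"ahler
(CSCK) metrics to K-stability. For ruled surfaces, both should be governed by the
stability of a vector bundle. Rollin and Singer \cite{RS1,RS2} attached an
iterated blowup to a parabolic ruled surface, and found CSCK metrics on it when
the parabolic structure is stable. Rollin \cite[Theorem A]{Rol} then stated that
the three notions agree near a boundary ray of the K\"ahler cone: properties (1),
(2) and (3) below should be equivalent.

That statement cannot be proved in full, because with the definitions of
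\cite{Rol} the implication $(3)\Rightarrow(1)$ is false. The argument offered for
it concerns a smaller set of K\"ahler classes, and aims at property $(1')$ below.
We give a short proof of the statement so corrected. The terms are defined in the
next three subsections.

\begin{theointro}\label{theo:A}
Let $X\to\Sigma$ be a parabolic ruled surface with rational weights, whose
iterated blowup $\Xh$ has no nonzero holomorphic vector field. Consider the
properties:
\begin{enumerate}
\item[$(1)$] $\Xh$ is basically CSCK;
\item[$(2)$] $\Xh$ is basically K-stable;
\item[$(3)$] $X\to\Sigma$ is parabolically stable;
\item[$(1')$] $\Xh$ is CSCK near the orbifold classes;
\item[$(2')$] $\Xh$ is K-stable near the orbifold classes.
\end{enumerate}
Then
\[
(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1')\Rightarrow(2').
\]
If $X$ has no exceptional section, then $(1')$, $(2')$ and $(3)$ are equivalent.
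In general, $(3)$ implies neither $(1)$ nor $(2)$.
\end{theointro}

\subsection{Parabolic ruled surfaces}
Let $X=\PP(V)\to\Sigma$ be the bundle of lines in a rank two holomorphic vector
bundle over a compact Riemann surface. A \emph{parabolic structure} consists of
$m\geq0$ points $x_j\in X$ lying over distinct points $y_j\in\Sigma$, and of
weights $\alpha_j=p_j/q_j\in(0,1)$, written in lowest terms. It is \emph{stable}
if every holomorphic section $S$ has positive \emph{slope}
\[
\parmu(S)=S^2+\sum_{x_j\notin S}\alpha_j-\sum_{x_j\in S}\alpha_j .
\]
Given $S$, put $\beta_j=\alpha_j$ if $x_j\notin S$, and $\beta_j=1-\alpha_j$ if
$x_j\in S$. We call $S$ \emph{exceptional} if $m\geq1$, $\parmu(S)=0$, and
$\beta_j=1/q_j$ with $q_j\geq3$ for every $j$. This is a variant of the
\emph{sporadic} condition of \cite[\S2.1]{RS3}.

\subsection{The iterated blowup and its orbifold}\label{sec:blowup}
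The surface $\Xh$ of \cite{RS1} is obtained by blowing up each $x_j$, and then
successive nodes of the fiber, until the fiber over $y_j$ is a chain of rational
curves
\[
E^-_1,\dots,E^-_k,\;E_0,\;E^+_l,\dots,E^+_1 .
\]
Here $E_1^-$ is the proper transform of the original fiber, and $E_1^+$ that of
the first exceptional curve. We have $E_0^2=-1$ and
$(E_i^\pm)^2=-e_i^\pm\leq-2$, where
\[
\alpha_j=[e_1^-,\dots,e_k^-]^{-1},\qquad 1-\alpha_j=[e_1^+,\dots,e_l^+]^{-1},
\]
and $[e_1,\dots,e_r]=e_1-[e_2,\dots,e_r]^{-1}$. We call the two chains
$(E_i^\pm)_i$ the \emph{strings} over $y_j$. Contracting all strings gives an
orbifold $\Xb$, with minimal resolution $\pi:\Xh\to\Xb$.

The proper transform $\Sh$ of a section $S$ meets the fiber over $y_j$ in $E_1^+$
if $x_j\in S$, and in $E_1^-$ otherwise. We call the string that it meets
\emph{near}, and the other one \emph{far}. Their fractions are $\beta_j$ and
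$1-\beta_j$ respectively. Since $\Sh^2=S^2-\#\{j:x_j\in S\}$, we have
\begin{equation}\label{eq:slope}
\parmu(S)=\Sh^2+\sum_j\beta_j .
\end{equation}

\subsection{Classes near the boundary ray}
Let $F\in H^2(\Xh,\RR)$ be the class of a fiber. The classes orthogonal to all
strings form the plane $\pi^*H^2(\Xb,\RR)$. This plane contains $F$, and a unique
class $\Omega_0$ with $\Omega_0\cdot F=1$ and $\Omega_0^2=0$. We call the classes
$\Omega_b=\Omega_0+bF$ the \emph{orbifold classes}.

\begin{dfn}
Following \cite[\S1.4]{Rol}, we say that $\Xh$ is \emph{basically CSCK} if there
is an open cone $U\subset H^2(\Xh,\RR)$ containing $F$ such that every K\"ahler
class in $U$ contains a CSCK metric. It is \emph{basically K-stable} if there is
such a cone in which every rational K\"ahler class is K-stable.

If $U$ is only required to contain $\Omega_b$ for all large $b$, we say that
$\Xh$ is CSCK, or K-stable, \emph{near the orbifold classes}.
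\end{dfn}

The second requirement is weaker, since $\Omega_b/b\to F$. The difference is that
a cone around $F$ puts no restriction on the areas of the strings relative to the
area of a fiber.

\subsection{Comments and proof of Theorem \ref{theo:A}}
The main work in \cite{Rol} is the implication $(2)\Rightarrow(3)$. There the
Futaki invariant of a degeneration of $\Xh$ is computed by symplectic reduction,
extending the method of LeBrun and Singer \cite{LS}, and this requires the weights
of a circle action on every curve of every chain. We keep the degeneration. We
write the polarization as a multiple of $F$ plus a divisor supported on a section
and its near strings. This divisor satisfies the relation \eqref{eq:relation},
which gives the invariant in a few lines.

Several ingredients come from earlier work. For $m=0$ the degeneration and the
sign of its invariant are due to Ross and Thomas, who also showed that
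instability survives small blowups \cite[\S5]{RT1}, and who treated unstable
orbifold ruled surfaces in \cite[\S8.3]{RT2}. For $m=0$ our relation is the usual
one for a projective bundle; Sha \cite[\S2.4]{Sha} uses it on the same
degeneration, and on its simple blowups. The expansions in \S\ref{sec:zero} are
algebraic instances of those of Arezzo, Della Vedova and Mazzieri \cite{ADM}.

For existence, \cite{Rol} uses a version of the gluing theorem of Arezzo and
Pacard \cite{AP} which is uniform in the K\"ahler class, and whose proof is only
sketched there. We also rely on general analytic theorems, those of Chen--Cheng
\cite{CC} and Boucksom--Jonsson--Trusiani \cite{BJT}. They supply this uniformity
without any gluing.

The implication $(2')\Rightarrow(3)$ strengthens $(2)\Rightarrow(3)$, and we do
not know whether it holds when there is an exceptional section.
Remark~\ref{rmk:exc} shows that the degeneration of \cite{Rol} cannot prove it in
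that case. The chain of implications in Theorem~\ref{theo:A} has no exception.

\begin{proof}[Proof of Theorem \ref{theo:A}]
A polarized manifold with a CSCK metric and no nonzero holomorphic vector field
is K-stable, by Stoppa's theorem \cite{St}. This gives $(1)\Rightarrow(2)$ and
$(1')\Rightarrow(2')$. Theorem~\ref{theo:exist} gives $(3)\Rightarrow(1')$, and
Corollary~\ref{cor:basic} gives $(2)\Rightarrow(3)$. Proposition~\ref{prop:near}
gives $(2')\Rightarrow(3)$ when no section is exceptional. The last assertion is
Example~\ref{ex:counter}.
\end{proof}

Throughout the paper, $\Xh$ has no nonzero holomorphic vector field.

\section{Stable ruled surfaces and CSCK metrics}

\subsection{Coercivity of the Mabuchi energy}
Let $(Y,\omega)$ be a compact K\"ahler manifold. Let $\cE^1$ be its space of
finite energy potentials, normalized to have zero Monge--Amp\`ere energy, with
the distance $d_1$. Let $M$ be the Mabuchi energy, with $M(0)=0$. It is
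\emph{coercive} if $M\geq\delta\,d_1(0,\cdot)-C$ for some $\delta,C>0$. We use
the following facts.
\begin{enumerate}
\item[(a)] Two points of $\cE^1$ are joined by a unique plurisubharmonic geodesic,
which is a geodesic for $d_1$. The functional $M$ is lower semicontinuous and is
convex along these geodesics. A bounded set on which $M$ is bounded above is
relatively compact \cite{BDL1}.
\item[(b)] If $\omega$ is CSCK, then $M\geq0$, and each zero of $M$ is the
potential of $a^*\omega$ for some $a\in\mathrm{Aut}_0(Y)$ \cite{BDL2}. By the
Matsushima--Lichnerowicz theorem one can take $a=\exp(J\xi)$, with $\xi$ a
Hamiltonian Killing field. The path $\exp(tJ\xi)^*\omega$ is then a geodesic
(see \cite{DR}).
\item[(c)] If $M$ is coercive, then $[\omega]$ contains a CSCK metric \cite{CC}.
\end{enumerate}
The Mabuchi energy is also defined on K\"ahler spaces with log terminal
singularities, by the Chen--Tian formula relative to an adapted measure. The next
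statement is \cite[Theorem A]{BJT} for the trivial torus and trivial weights. Its
``Fano type'' hypothesis holds for minimal resolutions of surfaces, as is noted
there.

\begin{theo}[Boucksom--Jonsson--Trusiani]\label{theo:BJT}
Let $(\Xb,\bar\omega)$ be a compact K\"ahler surface with log terminal
singularities and coercive Mabuchi energy, and let $\pi:\Xh\to\Xb$ be its minimal
resolution. Let $\omega_n$ be K\"ahler forms on $\Xh$ which converge smoothly to
$\pi^*\bar\omega$ and satisfy $\omega_n\geq(1-o(1))\pi^*\bar\omega$. Then the
Mabuchi energy of $\omega_n$ is coercive for large $n$.
\end{theo}

The following lemma is an equivariant form of an argument of Darvas and
Rubinstein \cite{DR}.

\begin{lemma}\label{lemma:coercive}
Let $(Y,\omega)$ be CSCK, and let $G$ be a finite group of holomorphic isometries
which fixes no nonzero holomorphic vector field. Then $M$ is coercive on
$G$-invariant potentials.
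\end{lemma}

\begin{proof}
Otherwise there are invariant potentials $\phi_n$ with $d_1(0,\phi_n)\to\infty$
and $M(\phi_n)\leq d_1(0,\phi_n)/n$. Let $\psi_n$ be the point at distance $1$
from $0$ on the geodesic from $0$ to $\phi_n$. It is invariant by uniqueness of
geodesics, and $M(\psi_n)\leq1/n$ by convexity. By (a), a subsequence converges
to an invariant $\psi$ with $d_1(0,\psi)=1$ and $M(\psi)\leq0$.

By (b), the geodesic from $0$ to $\psi$ is $\exp(tJ\xi)^*\omega$ for some
$\xi\neq0$. This geodesic is invariant, and its initial velocity is a nonzero
multiple of a Hamiltonian of $\xi$. So $\xi$ is invariant, a contradiction.
\end{proof}

\subsection{Metrics on the iterated blowup}

\begin{theo}\label{theo:exist}
Suppose that $X\to\Sigma$ is parabolically stable, and let $b>0$. Every K\"ahler
class of $\Xh$ close enough to $\Omega_b$ contains a CSCK metric.
\end{theo}

\begin{proof}
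Let $\Sb$ be $\Sigma$ with a cone point of order $q_j$ at each $y_j$, and let
$\Gamma$ be its orbifold fundamental group. We use the Mehta--Seshadri theorem
\cite{MS} in the form given in \cite[Theorem 3.3.1]{RS1} and \cite[\S3.5]{RS3}.
It says that $\Xb=\Sb\times_\rho\PP^1$ for a homomorphism
$\rho:\Gamma\to\mathrm{PU}(2)$ which has no fixed point on $\PP^1$, and which
sends the loop around $y_j$ to an element of order $q_j$.

The group $\Gamma$ is not cyclic, since $\rho$ has no fixed point. So $\Sb$ is
not a sphere with at most two cone points, and it has a metric of constant
curvature. By Selberg's lemma, $\Gamma$ has a torsion-free normal subgroup of
finite index. Hence $\Xb=Y/G$, where $Y$ is a smooth ruled surface and $G$ is a
finite group acting freely outside a finite set. The Fubini--Study form along the
fibers has square zero, so it represents $\Omega_0$ when the fibers have area $1$.
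Adding the constant curvature form of area $b$ on $\Sb$ gives a $G$-invariant
CSCK metric $\omega$ on $Y$, whose class corresponds to $\Omega_b$.

A $G$-invariant holomorphic vector field on $Y$ descends to $\Xb$ and lifts to
the minimal resolution, so it is zero. Thus Lemma~\ref{lemma:coercive} applies.

For rational $b'>0$, the class $\Omega_{b'}$ is ample on $\Xb$, because it is
ample on $Y$. So there is a K\"ahler form $\bar\omega$ on the complex space $\Xb$
with $[\pi^*\bar\omega]=\Omega_b$. Its pullback to $Y$ is $\omega+dd^cu$, with $u$
smooth and invariant. Pulling back and adding $u$ identifies the finite energy
potentials of $\Xb$ with the invariant ones of $Y$. Adapted measures pull back to
smooth volume forms, as $Y\to\Xb$ is \'etale in codimension one. By the
Chen--Tian formula, the two Mabuchi energies therefore agree up to the factor
$|G|$ and an additive constant. Hence the Mabuchi energy of $\bar\omega$ is
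coercive.

Now let $\Omega^{(n)}\to\Omega_b$ be any sequence of K\"ahler classes on $\Xh$. By
Theorem~\ref{theo:BJT} and (c), it is enough to represent them by forms
$\omega_n$ as in that theorem. For each curve $C$ of a string, let $\Theta_C$ be
the combination of curves of strings which has degree $1$ on $C$ and degree $0$
on the others. Then
\[
\Omega^{(n)}=\pi^*\gamma_n+\sum_Ct_{n,C}\,\Theta_C,\qquad
\gamma_n\to[\bar\omega],\qquad 0<t_{n,C}=\Omega^{(n)}\cdot C\to0 .
\]
Contracting all curves of strings except $C$ gives a surface with quotient
singularities, on which $\Theta_C$ is ample relative to $\Xb$. So $\Theta_C$
contains a smooth form $\theta_C\geq-N\pi^*\bar\omega$, for some constant $N$.

Represent $\gamma_n$ by forms $\bar\omega_n\to\bar\omega$ on $\Xb$. The forms
$\omega'_n=\pi^*\bar\omega_n+\sum_Ct_{n,C}\theta_C$ converge smoothly to
$\pi^*\bar\omega$, and are at least $(1-o(1))\pi^*\bar\omega$. We take
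$\omega_n=(1-s_n)\omega'_n+s_n\kappa_n$, where $\kappa_n$ is any K\"ahler form in
$\Omega^{(n)}$ and $s_n>0$ tends to zero fast enough.
\end{proof}

\section{Sections and test configurations}

\subsection{The degeneration along a section}\label{sec:deg}
Fix a section $S=\PP(V_+)$ of $X$, and put $V_-=V/V_+$. We recall the
degeneration of \cite[\S3]{Rol}, in compactified form. On $\Sigma\times\PP^1$, let
\[
\cV=\ker\bigl(V\longrightarrow V_-|_{\Sigma\times\{0\}}\bigr),\qquad
\cM=\PP(\cV),\qquad \cS=\PP(V_+)\subset\cM .
\]
The standard action of $\CC^*$ on $\PP^1$ lifts to $\cM$. Away from $0$ we have
the product family with fiber $X$. The fiber over $0$ is $\PP(V_+\oplus V_-)$,
and the action on it is nontrivial. Since $\cV/V_+=V_-\boxtimes\mathcal O(-1)$,
the normal bundle of $\cS\simeq\Sigma\times\PP^1$ has degree $-1$ on each curve
$\{y\}\times\PP^1$.

Near $y_j$, choose a frame $(e_+,e_-)$ of $V$ such that $e_+$ spans $V_+$, and
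$e_-(y_j)$ spans $x_j$ if $x_j\notin S$. If $\lambda$ is the coordinate on
$\CC\subset\PP^1$, then $(e_+,\lambda e_-)$ is a frame of $\cV$. In this frame,
$\cM$, $\cS$ and the closure of $\{x_j\}\times\CC^*$ are locally the products of
$X$, $S$ and $x_j$ with $\CC$. So the blowups of \S\ref{sec:blowup} can be
performed equivariantly in all fibers at once.

We obtain a smooth projective family $\cMh\to\PP^1$, which is the product with
fiber $\Xh$ away from $0$. The curve $\Sh$ sweeps out a divisor
$\cSh\simeq\Sigma\times\PP^1$. Each component $C$ of a marked fiber sweeps out a
divisor $\cC$, which is a $\PP^1$-bundle over $\PP^1$. These divisors cut out the
same configuration of curves in every fiber of $\cMh\to\PP^1$. We extend this use
of script letters to linear combinations of such curves.

We write $\cT$ for the class of a fiber of $\cMh\to\PP^1$, $\cF$ for the class of
a fiber of $\cMh\to\Sigma$, and $\cK=K_{\cMh/\PP^1}$. The canonical class of
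$\Xh$ is denoted by $K$.

\subsection{The Donaldson--Futaki invariant}
A polarized manifold is \emph{K-stable} if all its nontrivial normal test
configurations have positive Donaldson--Futaki invariant. For a $\QQ$-divisor
$\cL$ on $\cMh$ whose restriction $L$ to $\Xh$ has $L^2>0$, put
\begin{equation}\label{eq:DF}
\DF(\cL)=\cK\cdot\cL^2+\tfrac23\,\mu(L)\,\cL^3,\qquad
\mu(L)=\frac{-K\cdot L}{L^2}.
\end{equation}
If $\cL$ is ample on the fibers over $\PP^1$, then $(\cMh,\cL)$ is the
compactification of a nontrivial test configuration for $(\Xh,L)$. By the formula
of Wang and Odaka \cite{Wa,Od} (see also \cite[\S3]{BHJ}), its Donaldson--Futaki
invariant is a positive multiple of $\DF(\cL)$.

\begin{lemma}\label{lemma:perturb}
Suppose that $L$ is numerically the sum of $\Sh$ and an effective vertical
$\QQ$-divisor, and has nonnegative degree on $\Sh$ and on all vertical curves. If
$L^2>0$ and $\DF(\cL)<0$, then $L$ is a limit of rational K\"ahler classes which
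are not K-stable.
\end{lemma}

\begin{proof}
On each fiber over $\PP^1$, the class $\cL$ is represented by an effective
divisor and has nonnegative degree on its components. So it is nef there. If
$\mathcal A$ is ample on $\cMh$ and $\eta>0$ is small and rational, then
$\cL+\eta\mathcal A$ is ample on these fibers, and $\DF(\cL+\eta\mathcal A)<0$ by
continuity.
\end{proof}

\section{The invariant of the degeneration}

\subsection{A quadratic relation}\label{sec:relation}
We use two divisors $D$ on $\Xh$, and we write $\sigma=D\cdot\Sh$.
\begin{enumerate}
\item[(I)] $D=\Sh$. Here $\sigma=\Sh^2$.
\item[(II)] $D$ is $\Sh$ plus the combination of curves of the near strings which
makes $D$ orthogonal to these curves. Here $\sigma=\parmu(S)$.
\end{enumerate}
To check the value in (II), let $a_1,\dots,a_r$ be the coefficients along the
near string over $y_j$, and let $-e_1,\dots,-e_r$ be the self-intersections. Then
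$a_{i-1}-e_ia_i+a_{i+1}=0$, with $a_0=1$ and $a_{r+1}=0$. So
$a_i/a_{i-1}=[e_i,\dots,e_r]^{-1}>0$. In particular $a_1=\beta_j$, and
\eqref{eq:slope} gives $\sigma=\parmu(S)$.

In both cases $D$ is effective with connected support. It has degree zero on its
vertical components, and so nonnegative degree on all vertical curves. For
rational $b>0$, put
\[
\cH=\cD+\tfrac12(\cT-\sigma\cF),\qquad \cL_b=\cH+b\cF .
\]
The restriction of $\cL_b$ to $\Xh$ is $L_b=D+(b-\frac\sigma2)F$. In case (II) we
have $L_b=\Omega_b$, because $D$ is orthogonal to all strings and $D^2=\sigma$.

\begin{prop}\label{prop:key}
In both cases $L_b^2=2b$, $\cL_b^3=-\sigma/2$ and $\cK\cdot\cL_b^2=\sigma$. Hence
\[
\DF(\cL_b)=\sigma\Bigl(1-\frac{\mu(L_b)}3\Bigr),
\]
and $\mu(L_b)\to1$ as $b\to\infty$.
\end{prop}

\begin{proof}
We claim that $\cD+\cT-\sigma\cF$ is numerically trivial on each component of
$\cD$. On $\cSh\simeq\Sigma\times\PP^1$, its degrees on the two factors are
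$\sigma-\sigma=0$ and $-1+1=0$. A vertical component $\cC$ is a ruled surface, and
the class has degree $D\cdot C=0$ on its ruling. By induction along the string,
it also has degree zero on the section where $\cC$ meets the preceding component.
This proves the claim. Therefore, numerically,
\begin{equation}\label{eq:relation}
\cD\cdot(\cD+\cT-\sigma\cF)=0,\qquad\text{that is,}\qquad
\cH^2=-\tfrac\sigma2\,\cF\cdot\cT ,
\end{equation}
where we have used $\cF^2=\cT^2=0$.

A general fiber of $\cMh\to\Sigma$ is a Hirzebruch surface, on which $\cSh$ cuts
out a section of square $-1$. On it we have $\cK=-2\cSh-\cT=-2\cH$. Together with
$\cH\cdot\cF\cdot\cT=1$ and \eqref{eq:relation}, this gives
\[
\cH^3=-\tfrac\sigma2,\qquad \cK\cdot\cH^2=\sigma,\qquad
\cH^2\cdot\cT=\cH^2\cdot\cF=\cK\cdot\cH\cdot\cF=0 .
\]
The three intersection numbers follow by expanding $\cL_b=\cH+b\cF$. Finally,
$-K\cdot L_b-2b$ does not depend on $b$, so $\mu(L_b)\to1$.
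\end{proof}

\subsection{Sign of the invariant}

\begin{cor}\label{cor:sign}
Suppose that $\sigma<0$, or that $\sigma=0$ and $m=0$. For all large rational
$b$, every neighborhood of $L_b$ contains a rational K\"ahler class which is not
K-stable.
\end{cor}

\begin{proof}
If $\sigma<0$ and $b$ is large, then $\DF(\cL_b)<0$ and
$L_b\cdot\Sh=b+\sigma/2>0$, so Lemma~\ref{lemma:perturb} applies. If $\sigma=0$
and $m=0$, then $L_b=S+bF$ with $S^2=0$. The class $\cL_b$ is then ample on each
fiber over $\PP^1$ by Nakai's criterion, and $\DF(\cL_b)=0$. So $L_b$ itself is
not K-stable.
\end{proof}

\begin{cor}\label{cor:basic}
If $\Xh$ is basically K-stable, then $\Sh^2\geq0$ and $\parmu(S)>0$ for every
section $S$.
\end{cor}

\begin{proof}
Take $D=\Sh$. An open cone containing $F$ contains $L_b$ for all large $b$. By
Corollary~\ref{cor:sign} we have $\Sh^2\geq0$, with strict inequality if $m=0$.
Since each $\beta_j$ is positive, \eqref{eq:slope} gives $\parmu(S)>0$.
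\end{proof}

This completes the proof of $(2)\Rightarrow(3)$. The inequality $\Sh^2\geq0$ also
shows why the converse fails.

\begin{example}\label{ex:counter}
Take four points $x_0,\dots,x_3\in\PP^2$, no three of them collinear. Let
$X\to\PP^1$ be the blowup of $x_0$, and mark $x_1,x_2,x_3$ with weight $\frac12$.
A holomorphic vector field on $\Xh$ descends to one on $\PP^2$ which vanishes at
the four points, so it is zero.

The exceptional curve $S_0$ over $x_0$ has slope $-1+\frac32$. A section of square
$1$ is a line, so it contains at most two marked points and has slope at least
$1-\frac12$. Every other section has square at least $3$, and slope at least
$3-\frac32$. Thus $X$ is parabolically stable. But $\Sh_0^2=-1$. By
Corollary~\ref{cor:basic}, $\Xh$ is not basically K-stable, and so it is not
basically CSCK either.
\end{example}

\subsection{Sections of slope zero}\label{sec:zero}
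This subsection is needed only for the stronger implication
$(2')\Rightarrow(3)$. We take $D$ as in (II), so that $L_b=\Omega_b$.

\begin{prop}\label{prop:near}
Suppose that $\parmu(S)\leq0$ and that $S$ is not exceptional. For all large
rational $b$, every neighborhood of $\Omega_b$ contains a rational K\"ahler class
which is not K-stable.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:sign} we may assume that $\sigma=0$ and $m\geq1$. Then
$\cL_b^3=\cK\cdot\cL_b^2=0$. Let $Z$ be the sum of the curves of one string, and
let $\epsilon>0$ be small and rational. We have
\[
\Omega_b-\epsilon Z=D+(b-\epsilon)F+\epsilon(F-Z),
\]
and $F-Z$ is effective. This class has positive degree on $\Sh$ and on the curves
$E_0$, because $\Omega_b$ does. It has nonnegative degree on the curves of the
strings, because $e_i^\pm\geq2$. By Lemma~\ref{lemma:perturb}, it suffices to find
$Z$ with $\DF(\cL_b-\epsilon\cZ)<0$ for arbitrarily small $\epsilon$.

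The divisor $\cD$ misses the far strings, and $\cD+\cT$ is numerically trivial on
the near ones. So on each component of $\cZ$,
\begin{equation}\label{eq:h}
\cL_b\equiv h\cT,\qquad\text{with $h=\tfrac12$ if $Z$ is far, and $h=-\tfrac12$
if $Z$ is near.}
\end{equation}
Hence $\cL_b^2\cdot\cZ=0$ and $\cK\cdot\cL_b\cdot\cZ=h\,K\cdot Z$, so that
\[
\DF(\cL_b-\epsilon\cZ)=-2h\epsilon\,K\cdot Z+O(\epsilon^2).
\]
By adjunction, $K\cdot Z=\sum_i(e_i-2)$, where the $-e_i$ are the
self-intersections in $Z$. So we are done unless every far string consists of
$(-2)$-curves, which means that $\beta_j=1/q_j$ for all $j$. In that case some
$q_j$ equals $2$, since $S$ is not exceptional.

On any string of $(-2)$-curves we have
\begin{equation}\label{eq:K}
\cK\equiv-2h\cT .
\end{equation}
Indeed, $\cK+2\cH$ has degree zero on the rulings of its components. The first
component meets one of the surfaces swept out by the local sections $\CC e_\pm$
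of \S\ref{sec:deg}, along a curve $\{y_j\}\times\PP^1$. This curve deforms into a
general fiber of $\cMh\to\Sigma$, where $\cK+2\cH$ vanishes. Induction along the
string and \eqref{eq:h} now give \eqref{eq:K}.

Let $Z$ be either string over a point with $q_j=2$. It is a single $(-2)$-curve,
so $\cL_b\cdot\cZ^2=-2h$, $\cK\cdot\cZ^2=4h$ and $\cK^2\cdot\cZ=0$. Adjunction
gives $(\cK+\cZ)^2\cdot\cZ=K_{\cZ/\PP^1}^2=0$, whence $\cZ^3=-8h$. Therefore
\[
\DF(\cL_b-\epsilon\cZ)=4h\epsilon^2\Bigl(1-\mu+\tfrac43\mu\epsilon\Bigr),\qquad
\mu=\frac{-K\cdot\Omega_b}{2b-2\epsilon^2}.
\]
The bracket is the same for both strings. It is nonzero for small $\epsilon>0$,
because $\mu=\mu(\Omega_b)+O(\epsilon^2)$. Since $h$ takes opposite signs on the
two strings, one of them gives a negative invariant.
\end{proof}

\begin{rmk}\label{rmk:exc}
Suppose that $S$ is exceptional and that $\Sigma$ has genus $g\geq1$. Then the
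degeneration has \emph{positive} invariant at all K\"ahler classes close to
$\Omega_b$.

To see this, note that each near string is one curve of square $-q_j\leq-3$, and
that the far strings consist of $(-2)$-curves. After rescaling and changing $b$
slightly, such a class is $\Omega_b-Z-Z'$. Here $Z$ is a small real combination of
far curves, and $Z'$ is a small positive combination of near curves. By
\eqref{eq:h} and \eqref{eq:K},
\[
\DF(\cL_b-\cZ-\cZ')=K\cdot Z'+\bigl(\mu(\Omega_b)-1\bigr)Z^2
+O\bigl(|Z'|^2+|Z|^3\bigr),
\]
where $|\cdot|$ is the sum of the absolute values of the coefficients. Now
$K\cdot Z'\geq|Z'|$, and the form $Z^2$ is negative definite. Also
$\mu(\Omega_b)<1$, because $K\cdot D\geq K\cdot\Sh=2g-2+\sum_j\beta_j>0$. This
proves the assertion.

The proof of the last lemma of \cite[\S4.6]{Rol} finds a change of sign near
$\Omega_b$ in all cases. The formula for the variation used there omits the sum
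$\sum(w_j^{-1}-1)(t_{j+1}^2-t_j^2)$, which is present in \cite[\S4.4]{Rol}.
\end{rmk}

\end{document}
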